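\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cg}{\mathcal G}
\newcommand{\cm}{\mathcal M}
\newcommand{\bfm}{\mathbf m}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cond}[1]{\textnormal{(C$_{#1}$)}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
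\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Renormalized hyperbolic Anderson model]
{Hyperbolic Anderson model:\\ renormalized Stratonovich setting\\ up to the Skorohod threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the wave equation with a multiplicative Gaussian noise which is fractional in time and homogeneous in space. Once a single constant is subtracted from the noise, the solutions of the regularized equations converge under the very condition that governs the Skorohod equation, and this condition is sharp. In terms of the scaling exponents of the covariance it reads $a_0+a<3$, whereas Stratonovich solutions were known for $a_0+a<2$. The result covers all nonnegative spatial covariances in dimension $d\le 3$, and Riesz kernels in every dimension. The proof splits each Feynman diagram into two spanning trees. In the regime where no renormalization is needed, we also remove all assumptions on the dimension and on the sign of the covariance.
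\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The articles \cite{CDST1,CDST2} by Chen, Deya, Song and Tindel ask how rough a noise can be in the hyperbolic Anderson model
\begin{equation}\label{e:wave}
\partial_t^2u=\Delta u+u\,\dot W\quad\text{on }\R_+\times\R^d,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1).
\end{equation}
Here $\dot W$ is a centered Gaussian noise with covariance
\[
\E[\dot W(s,x)\dot W(t,y)]=|s-t|^{-a_0}\gamma(x-y),\qquad \gamma(x)=\int_{\R^d}e^{\imath\xi\cdot x}\mu(d\xi),
\]
where $a_0\in(0,1)$ and $\mu$ is a symmetric nonnegative tempered measure. The known answers belong to the family of conditions
\begin{equation}\tag{C$_\rho$}
\int_{\R^d}\Big(\frac1{1+|\xi|}\Big)^{\rho-a_0}\mu(d\xi)<\infty .
\end{equation}
If $\gamma$ is homogeneous of degree $-a$, then \cond{\rho} means $a_0+a<\rho$.

When the product in \eqref{e:wave} is a Wick product, $d\le3$ and $\gamma\ge0$, the equation is solvable if and only if \cond{3} holds \cite{CDST1}. For the ordinary (Stratonovich) product, the main theorem of \cite{CDST2} requires \cond{\rho} for some $\rho<1$ if $d=1$, and for some $\rho<\frac12$ if $d=2$. X.~Chen \cite{Chen} then reached \cond{2}, for $d\le 3$, $\gamma\ge0$ and $(u_0,u_1)=(1,0)$. He also showed that \cond{2} is necessary for a square integrable solution with a Stratonovich expansion.

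We prove that the gap between \cond{2} and \cond{3} is entirely due to one divergent constant. Our assumption on the spatial covariance is the following.

\smallskip\noindent
\textbf{Hypothesis (P).} \textit{Either $d\le3$ and $\gamma$ is a nonnegative measure, or $d\ge4$ and $\mu$ is a mixture, possibly of infinite mass, of centered isotropic Gaussian laws.}
\smallskip

The second case contains the Riesz kernels $\gamma(x)=|x|^{-a}$, $0<a<d$, and the Bessel kernels. Let $\nu(d\tau,d\xi)=c_{a_0}|\tau|^{a_0-1}d\tau\,\mu(d\xi)$ be the space-time spectral measure of $\dot W$. We call $\dot W_\ep$ the noise smoothed by a Fourier multiplier $m_\ep$, and $(m_\ep)_{\ep>0}$ a regularization. The class of regularizations (Definition \ref{def:reg}) includes the mollification by any real Schwartz function of integral one. Consider the classical solution $u_\ep^\theta$ of
\begin{equation}\label{e:wave-ep}
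\partial_t^2u_\ep^\theta=\Delta u_\ep^\theta+u_\ep^\theta\big(\theta\dot W_\ep-C_\ep(\theta)\big),\qquad (u_\ep^\theta,\partial_tu_\ep^\theta)|_{t=0}=(u_0,u_1),
\end{equation}
where $\theta\in[0,1]$ is a coupling constant and $C_\ep(\theta)$ is a real number. Let $u^{(0)}$ be the free wave with data $(u_0,u_1)$, and introduce the real constants
\begin{equation}\label{e:c-ep}
c_\ep=\int\frac{|m_\ep(\tau,\xi)|^2}{(1+\imath\tau)^2+|\xi|^2}\,\nu(d\tau,d\xi),\qquad
\tilde c_\ep=\int\frac{\overline{m_\ep(\tau,\xi)}}{(1+\imath\tau)^2+|\xi|^2}\,\nu(d\tau,d\xi).
\end{equation}

\begin{theorem}\label{thm:main}
Assume Hypothesis \textnormal{(P)}.

\noindent\textnormal{(i)} Suppose that \cond{3} holds, let $u_0,u_1\in C^\infty(\R^d)$ and take $C_\ep(\theta)=\theta^2c_\ep$. There exist random fields $u^\theta$, which do not depend on the regularization, such that
\begin{equation}\label{e:conv}
\lim_{\ep\to0}\ \sup_{(t,x)\in K}\E\Big[\sup_{\theta\in[0,1]}|u_\ep^\theta(t,x)-u^\theta(t,x)|^p\Big]=0
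\end{equation}
for all $p\ge2$ and all compact sets $K\subset\R_+\times\R^d$. The field $u=u^1$ solves the renormalized Stratonovich equation: for every $\varphi\in C_c^\infty(\R^{1+d})$ we have, in $L^p(\Omega)$,
\begin{equation}\label{e:limit-eq}
\int_{\R_+\times\R^d}(u-u^{(0)})\,(\partial_t^2-\Delta)\varphi=\lim_{\ep\to0}\int_{\R_+\times\R^d}\varphi\,u\,(\dot W_\ep-\tilde c_\ep).
\end{equation}
If instead $(u_0,u_1)\in L^2\times H^{-1}$, then $u^1_\ep$ converges in $C([0,T];L^2(\Omega\times\R^d))$ for every $T>0$, to a limit which does not depend on the regularization.

\noindent\textnormal{(ii)} Suppose that \cond{3} fails. Take $(u_0,u_1)=(1,0)$, $m_\ep(\tau,\xi)=e^{-\ep(\tau^2+|\xi|^2)}$ and $t>0$. Then, whatever the continuous functions $C_\ep:[0,1]\to\R$ with $C_\ep(0)=0$, the random functions $\theta\mapsto u_\ep^\theta(t,0)$ do not converge in law in $C([0,1])$ along any sequence $\ep\to0$.
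\end{theorem}

The constant $c_\ep$ converges under \cond{2}. If \cond{2} fails, it tends to $+\infty$ for the regularization in (ii); see Remark \ref{rk:c}. A basic example of the new regime is the noise which is white in space in dimension $d=2$. It violates \cond{2} and satisfies \cond{3} for every $a_0\in(0,1)$.

No sign is imposed on $\gamma$ in \cite{CDST2}. Our second result covers all the noises of that article, and extends the existence theorem of \cite{Chen} to any covariance, any dimension and general data.

\begin{theorem}\label{thm:signed}
Let $d\ge1$ and assume only \cond{2}. Then the conclusions of Theorem \ref{thm:main}\,\textnormal{(i)} hold with $C_\ep(\theta)$ and $\tilde c_\ep$ replaced by $0$, and with $L^2\times H^{-1}$ replaced by $H^{1/2}\times H^{-1/2}$.
\end{theorem}

Three other lines of research are close to these statements.

\noindent(i) For a time-independent noise, Stratonovich solutions were built by Balan \cite{Balan}, and by Chen and Hu \cite{CH} under Dalang's condition. Renormalized wave equations with a spatial white noise are obtained in \cite{GUZ} from the self-adjoint Anderson Hamiltonian, a tool which is lost when the noise depends on time. In the time-independent Skorohod setting, Wang, Xia and Zheng \cite{WXZ} show that the analogue of \cond{3} is not sufficient if $\gamma$ may change sign.

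\noindent(ii) For a time-dependent noise, L.~Chen \cite{LChen} studies the growth of the second moment of the solution of \cite{Chen}. Chapouto, Li and Oh \cite{CLO} prove pathwise local wellposedness of nonlinear wave equations on the torus, with a multiplicative noise that is fractional or white in time. The equations in these works carry no counterterm.

\noindent(iii) The subtraction of contractions between neighboring points, and the use of spanning trees to integrate a diagram, are familiar for random Schr\"odinger operators; see for instance \cite{ESY,Elgart}.

\smallskip
Our strategy is to expand $u_\ep^\theta$ in powers of $\theta$ and to apply Wick's formula. We work with the Laplace transform in time, on the line $\re z=\beta$. Because the number of diagrams grows factorially, each contraction must be shown to cost $o(1/\beta)$, uniformly in the diagram. Condition \cond{3} provides exactly this bound for the \emph{square} of one propagator. We therefore split the propagators of a diagram into two spanning trees and apply the Cauchy--Schwarz inequality. The square of the propagator has a kernel without singularity on the light cone, and a tree of such kernels can be integrated leaf by leaf. The splitting only fails when a block of consecutive points is contracted within itself. Such blocks are treated by induction, using the idea of \cite{Chen} to write the time covariance as a Laplace transform. Only the block with two points needs a counterterm.

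Let us point out what is not proved here. As is customary for singular equations, our solution is singled out as the common limit of all regularizations. We do not claim uniqueness in a path space, which \cite{CDST2} obtains in the Young regime. We also leave aside the range $a_0\ge1$, and the renormalization of general nonnegative covariances when $d\ge4$.

Section \ref{sec:prelim} sets up the expansion, and Section \ref{sec:trees} contains the tree estimates. Theorem \ref{thm:main} is proved in Section \ref{sec:renorm} and Theorem \ref{thm:signed} in Section \ref{sec:signed}. Two computations are postponed to the Appendix.

\begin{notation}
We set $\jb x=(1+|x|^2)^{1/2}$ and write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Unless otherwise specified, $C$ depends only on $d$, $a_0$ and the number $A$ of Definition \ref{def:reg}. In particular it depends neither on $\mu$ nor on the size of a diagram.
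\end{notation}

\section{Expansion of the regularized equation}\label{sec:prelim}

This section expresses the solution of \eqref{e:wave-ep} as a sum over diagrams. Hypothesis (P) is not needed yet.

\subsection{The noise and its regularizations}
We write $\zeta=(\tau,\xi)$ for a point of $\R^{1+d}$, and $I_j$ for the multiple Wiener integral of order $j$ in the spectral representation of $\dot W$. We shall use Wick's formula and the following two bounds (see \cite{Janson}): for $p\ge2$ and $X$ in the sum of the chaoses of order at most $n$,
\begin{equation}\label{e:hyper}
\|I_j(f)\|_2\le\sqrt{j!}\,\|f\|_{L^2(\nu^{\otimes j})},\qquad \|X\|_p\le(p-1)^{n/2}\|X\|_2 .
\end{equation}

\begin{definition}\label{def:reg}
For $A\ge1$, let $\cm_A$ be the set of measurable functions $m:\R^{1+d}\to\mathbb C$, of class $C^4$ in $\tau$, such that $m(-\zeta)=\overline{m(\zeta)}$ and such that the functions $\tau^j\partial_\tau^jm$, $0\le j\le4$, are bounded by $A$ and decay faster than any power of $|\zeta|$. No uniformity is required for this decay. We set
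\[
\dot W^m(t,x)=I_1\big(m(\zeta)e^{\imath\zeta\cdot(t,x)}\big),
\]
which is a smooth real field. A regularization is a family $(m_\ep)$ in some $\cm_A$ which tends to $1$ pointwise as $\ep\to0$, and then $\dot W_\ep=\dot W^{m_\ep}$.
\end{definition}

For $m,m'\in\cm_A$ we have $\E[\dot W^m(s,y)\dot W^{m'}(t,x)]=\int e^{\imath\xi\cdot(y-x)}R(t-s,\xi)\,\mu(d\xi)$, where
\begin{equation}\label{e:R}
R(t,\xi)=c_{a_0}\int_\R e^{-\imath t\tau}(m\overline{m'})(\tau,\xi)\,|\tau|^{a_0-1}d\tau .
\end{equation}
The next lemma, proved in the Appendix, extends to $R$ the formula $t^{-a_0}=c\int_0^\infty e^{-\la t}\la^{a_0-1}d\la$ used in \cite{Chen}.

\begin{lemma}\label{lem:laplace}
Given $m,m'\in\cm_A$, there is a function $h$ with $|h|\le C$ such that
\[
R(t,\xi)=\int_0^\infty\!\!\int_\R e^{-\la(1+\imath\si)t}\,h(\la,\si,\xi)\,\la^{a_0-1}\jb\si^{-3}\,d\si\,d\la,\qquad t>0 .
\]
Moreover $\sup_{\la,\si}|h|$ decays rapidly in $\xi$. If $m,m'\to1$ pointwise within $\cm_A$, then $h$ converges pointwise to a function which only depends on $a_0$.
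\end{lemma}

Accordingly, we set $\eta=(\la,\si,\xi)\in(0,\infty)\times\R\times\R^d$ and
\[
\varpi(d\eta)=\la^{a_0-1}\jb\si^{-3}\,d\la\,d\si\,\mu(d\xi).
\]

\subsection{The wave kernel in Laplace modes}
The wave kernel $G_t$ has Fourier transform $\hat G_t(k)=\sin(t|k|)/|k|$, and we write $\cg f(t)=\int_0^tG_{t-s}*f(s)\,ds$. For $P=(z,k)\in\mathbb C\times\R^d$ with $\re z>0$, put
\[
g(P)=\int_0^\infty e^{-zt}\hat G_t(k)\,dt=\frac1{z^2+|k|^2},
\]
\[
N(P)=\max_\pm\big|z\pm\imath|k|\big|,\qquad L(P)=\min_\pm\big|z\pm\imath|k|\big| .
\]
For $\zeta$, $\eta$ as above and $b\ge0$, we use the shorthand
\[
P+\zeta=(z+\imath\tau,k+\xi),\qquad P+\eta=(z+\la(1+\imath\si),k+\xi),\qquad P+b=(z+b,k),
\]
and likewise for sums of several such variables. The following relations are immediate:
\begin{gather}
|g|=\frac1{NL},\qquad \re z\le L\le N,\qquad (|z|^2+|k|^2)^{1/2}\le N\le L+2|z|,\label{e:NL}\\
|g(P)|\le4\,|g(P+b)|\quad\text{whenever }0\le b\le L(P),\label{e:shift}\\
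\int_\R L(\beta+\imath\tau,k)^{-s}\,d\tau\le C_s\,\beta^{1-s}\quad\text{for }s>1,\ \beta>0 .\label{e:intL}
\end{gather}
With $P_*=(1,0)$, the counterterm attached to two multipliers is
\begin{equation}\label{e:c}
c(m,m')=\int g(P_*+\zeta)\,(m\overline{m'})(\zeta)\,\nu(d\zeta)=\int g(P_*+\eta)\,h(\eta)\,\varpi(d\eta).
\end{equation}
Both integrals are equal to $\int\mu(d\xi)\int_0^\infty e^{-t}\hat G_t(\xi)R(t,\xi)\,dt$, and $c_\ep=c(m_\ep,m_\ep)$.

\begin{remark}\label{rk:c}
At the point $P_*+\eta$, relation \eqref{e:NL} gives $N\le3\jb\si L$, so that $|g|\le C\jb\si(1+\la+|\xi|)^{-2}$. This function is $\varpi$-integrable under \cond{2}, and $c_\ep$ then converges. Now let $m_\ep=e^{-\ep|\zeta|^2}$. In this case $R(\cdot,\xi)$ is positive and decreasing on $\R_+$, hence $\int_0^\infty e^{-t}\hat G_t(\xi)R(t,\xi)\,dt\ge0$. As $\ep\to0$ this integral tends to a positive multiple of
\[
\int_0^\infty\frac{\la^{a_0-1}\,d\la}{(1+\la)^2+|\xi|^2}\asymp(1+|\xi|)^{a_0-2}.
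\]
By Fatou's lemma, $c_\ep\to+\infty$ if \cond{2} fails.
\end{remark}

\subsection{Diagrams}
It is convenient to allow a different multiplier at each step of the iteration, as well as a finite shift $v\in\R$ of the counterterm. Given $\bfm=(m_1,m_2,\dots)$ in $\cm_A$, set $u^{(1)}=\cg(u^{(0)}\dot W^{m_1})$ and
\begin{equation}\label{e:un}
u^{(n)}=\cg\Big(u^{(n-1)}\dot W^{m_n}-\big(c(m_{n-1},m_n)+v\big)u^{(n-2)}\Big),\qquad n\ge2 .
\end{equation}
For smooth data and a smooth potential, the Duhamel series converges absolutely and locally uniformly, by the energy inequality and finite speed of propagation. Hence, if $m_i=m_\ep$ for all $i$ and $C_\ep(\theta)=\theta^2(c_\ep+v)$, then
\begin{equation}\label{e:series}
u_\ep^\theta=\sum_{n\ge0}\theta^nu^{(n)}\quad\text{almost surely.}
\end{equation}
We say that a quantity \emph{converges as $\bfm\to1$} if it converges along every sequence in which each $m_i$ stays in $\cm_A$ and tends to $1$ pointwise. Since two such sequences can be interlaced, the limit does not depend on the sequence.

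Most of our work concerns the plane waves
\begin{equation}\label{e:plane}
(u_0,u_1)=(\al_0,\al_1)\,e^{\imath k\cdot x},\qquad k\in\R^d,\quad|\al_0|\le1,\quad|\al_1|\le\jb k .
\end{equation}
Then $u^{(0)}=e^{\imath k\cdot x}\phi_0(t)$, where $\phi_0$ has Laplace transform $(\al_0z+\al_1)g(z,k)$. For exponential potentials $V_i=e^{\imath\zeta_i\cdot(t,x)}$, an induction shows that
\[
\cg\big(V_n\cdots\cg(V_1u^{(0)})\big)=e^{\imath k\cdot x}\,V_1\cdots V_n\,\phi(t),
\]
where $\phi$ has Laplace transform $(\al_0z+\al_1)\prod_{l=0}^ng(P+\zeta_1+\dots+\zeta_l)$ and $P=(z,k)$.

A \emph{diagram} $\pi$ is a partition of $\{1,\dots,n\}$ into singletons and pairs. It is a \emph{pairing} if it has no singleton. For $0\le l\le n$, the \emph{gap} $l$ is the place between $l$ and $l+1$. A pair $e=\{i<i'\}$ covers the gaps $i\le l<i'$ and has weight $m_e=m_i\overline{m_{i'}}$. A singleton $e=\{i\}$ covers the gaps $l\ge i$ and has weight $m_e=m_i$. Given variables $(\zeta_e)_{e\in\pi}$, we let $\zeta_{[l]}$ be the sum of the $\zeta_e$ such that $e$ covers $l$. The same notation is used for other variables indexed by $\pi$. If $j(\pi)$ is the number of singletons, Wick's formula gives
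\begin{equation}\label{e:wick}
u^{(n)}(t,x)=\sum_\pi I_{j(\pi)}\Big(e^{\imath k\cdot x+\imath\zeta_{[n]}\cdot(t,x)}\,\phi_\pi(t)\Big).
\end{equation}
Here $\phi_\pi(t)$ is a function of the variables of the singletons, and its Laplace transform is
\begin{equation}\label{e:Phi}
\Phi_\pi(z)=(\al_0z+\al_1)\int\prod_{l=0}^ng(P+\zeta_{[l]})\prod_{e\in\pi}m_e(\zeta_e)\prod_{\text{pairs }e}\nu(d\zeta_e),
\end{equation}
with the following subtraction rule. The variable of a pair $\{i,i+1\}$ only enters the gap $i$, and $c(m_i,m_{i+1})+v$ is subtracted from the integral over this variable. Indeed, each counterterm in \eqref{e:un} takes the place of two consecutive noises.

Let $\pi$ be a nonempty pairing of an interval of integers. We denote by $D_\pi(P)$ the integral in \eqref{e:Phi}, and by $M_\pi(P)$ the same integral without the two outer gaps, so that $D_\pi=gM_\pi g$. We also set $D_\emptyset=g$.

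In $M_\pi$ we may replace $m_e(\zeta_e)\nu(d\zeta_e)$ by $h_e(\eta_e)\varpi(d\eta_e)$ and $\zeta_{[l]}$ by $\eta_{[l]}$, where $h_e$ is given by Lemma \ref{lem:laplace}. To see this, expand the subtractions and write each propagator as an integral over a time $s_l>0$. In both versions the pair $e$ then produces the factor $R_e(\sum_ls_l,\xi_e)$, where $l$ runs over the gaps covered by $e$. Fubini's theorem applies because $|\hat G_s|\le s$, because $\int e^{-\la s}|h_e|\,d\varpi=O(s^{-a_0})$ for fixed multipliers, and because distinct pairs begin at distinct gaps.

\subsection{Skeletons}
A nonempty interval of integers is \emph{saturated} for $\pi$ if it is a union of pairs of $\pi$. The union of two overlapping or adjacent saturated intervals is saturated. A pairing is \emph{irreducible} if no proper saturated interval contains its first or its last point. Every pairing is a concatenation of irreducible ones $\pi^1,\dots,\pi^s$, and then
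\begin{equation}\label{e:chain}
D_\pi=g\,(M_{\pi^1}g)\cdots(M_{\pi^s}g).
\end{equation}
If $\pi$ is a single pair $e$, relation \eqref{e:c} yields
\begin{equation}\label{e:tadpole}
M_\pi(P)=\int\big[g(P+\eta)-g(P_*+\eta)\big]h_e(\eta)\,\varpi(d\eta)-v .
\end{equation}
Let $\pi$ be any other irreducible pairing. Its maximal proper saturated intervals are disjoint and non-adjacent. Deleting them leaves a pairing $\pi^\circ$ of $2r\ge2$ points, called the \emph{skeleton}. The skeleton has no proper saturated interval, since filling in such an interval would produce a proper saturated interval of $\pi$. Let $\pi_l$ be the possibly empty pairing deleted from the gap $l$ of $\pi^\circ$. Then
\begin{equation}\label{e:M}
M_\pi(P)=\int\prod_{l=1}^{2r-1}D_{\pi_l}(P+\eta_{[l]})\prod_{e\in\pi^\circ}h_e(\eta_e)\,\varpi(d\eta_e).
\end{equation}
Finally, let $\pi$ be a diagram with at least one singleton. Deleting its maximal saturated intervals leaves a diagram $\pi^\circ$ on $r\ge1$ points without any saturated interval, and
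\begin{equation}\label{e:Phi-skel}
\Phi_\pi(z)=(\al_0z+\al_1)\int\prod_{l=0}^rD_{\pi_l}(P+\zeta_{[l]})\prod_{e\in\pi^\circ}m_e(\zeta_e)\prod_{\text{pairs }e\in\pi^\circ}\nu(d\zeta_e).
\end{equation}
In \eqref{e:M} and \eqref{e:Phi-skel}, the gaps are those of $\pi^\circ$, and all the subtractions are contained in the factors $D_{\pi_l}$.

\section{Tree estimates for the wave kernel}\label{sec:trees}

We now develop the tools which bound the integral of a skeleton with a fixed cost per pair.

\subsection{Splitting a pairing into two trees}
\begin{definition}\label{def:basis}
Let $\pi$ be a pairing of $\{1,\dots,2r\}$. A set $B\subset\{1,\dots,2r-1\}$ of $r$ gaps cuts $\{1,\dots,2r\}$ into $r+1$ intervals. Consider the multigraph on these intervals which has one edge for each pair of $\pi$, joining the intervals that contain its two points. We call $B$ a basis if this multigraph is a tree.
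\end{definition}

\begin{lemma}\label{lem:split}
Let $\pi$ be a pairing of $\{1,\dots,2r\}$ and $1\le l_0\le2r-1$. Suppose that neither of the two sides $\{1,\dots,l_0\}$ and $\{l_0+1,\dots,2r\}$ contains a saturated interval. Then there are two bases such that $B_1\cup B_2=\{1,\dots,2r-1\}$ and $B_1\cap B_2=\{l_0\}$.
\end{lemma}

\begin{proof}
We rely on the theorem of Nash-Williams \cite{NW}: the edges of a finite multigraph can be partitioned into two forests if every nonempty set $S$ of vertices spans at most $2(|S|-1)$ edges.

Take as vertices the $r$ pairs of $\pi$ and an additional vertex $o$. Each point $i\in\{1,\dots,2r\}$ gives one edge, starting from the pair which contains $i$. This edge ends at $o$ if $i\in\{l_0,l_0+1\}$. Otherwise it ends at the pair containing the neighbor of $i$ in the direction of the gap $l_0$. Thus the gap $l_0$ corresponds to two edges, and each other gap in $\{1,\dots,2r-1\}$ to one edge.

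Let $S$ be a nonempty set of vertices, and let $U$ be the union of the pairs in $S$. The edges spanned by $S$ come from points of $U$. If $o\in S$, there are at most $|U|=2(|S|-1)$ of them. If $o\notin S$, decompose $U$ into maximal intervals lying on one side. There are at least two such intervals, for otherwise $U$ would be a saturated interval on one side. In each of them, the point closest to the gap $l_0$ gives an edge which leaves $S$. So $S$ spans at most $2|S|-2$ edges.

We obtain two forests. As there are $2r$ edges and $r+1$ vertices, both are spanning trees, and each contains exactly one of the two edges at $o$. Let $B_1,B_2$ be the corresponding sets of gaps. After removing the leaf $o$ from the second tree, we see that the gaps outside $B_1$ connect all the pairs. Hence the multigraph of Definition \ref{def:basis} for $B_1$ is connected. It has $r+1$ vertices and $r$ edges, so it is a tree. The same holds for $B_2$.
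\end{proof}

\subsection{Integration along a tree}
Call a symmetric nonnegative tempered measure on $\R^D$ \emph{doubly positive} if its Fourier transform is a nonnegative measure. For two nonnegative functions, write $F\prec F'$ if $F=\hat H$ and $F'=\hat H'$ with $|H|\le H'\in L^1(\R^D)$. This relation is preserved when $F$ alone is translated.

\begin{lemma}\label{lem:dom}
Let $\varrho_e$ be finitely many doubly positive measures on $\R^D$. Let $F_l\prec F_l'$ for finitely many $l$, and let each $\zeta_{[l]}$ be a sum of some of the variables $\zeta_e$. Then
\[
\int\prod_lF_l(\zeta_{[l]})\prod_e\varrho_e(d\zeta_e)\le\int\prod_lF'_l(\zeta_{[l]})\prod_e\varrho_e(d\zeta_e).
\]
\end{lemma}

\begin{proof}
Multiplication by $e^{-\delta|\zeta|^2}$ preserves double positivity. By monotone convergence, we may thus assume that $\varrho_e$ is finite, with Fourier transform $\Gamma_e\ge0$. The left-hand side then equals $\int\prod_lH_l(y_l)\prod_e\Gamma_e(\sum_ly_l)\,dy$, where the sum is over those $l$ for which $\zeta_e$ occurs in $\zeta_{[l]}$. It remains to use $|H_l|\le H_l'$.
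\end{proof}

The next proof is a form of the classical local nondeterminism argument for Brownian motion.

\begin{lemma}\label{lem:tree}
Let $\varrho$ be doubly positive on $\R^D$, and let $B$ be a basis of a pairing $\pi$ with $r$ pairs. For all $\al,b>0$,
\[
\int\prod_{l\in B}\big(b^2+|\zeta_{[l]}|^2\big)^{-\al}\prod_{e\in\pi}\varrho(d\zeta_e)\le\Big(2^\al\int\big(b^2+|\zeta|^2\big)^{-\al}\varrho(d\zeta)\Big)^r .
\]
\end{lemma}

\begin{proof}
As before, we may assume that $\varrho$ is finite, with Fourier transform $\Gamma\ge0$. The function $F(s)=\int e^{-s|\zeta|^2}\varrho(d\zeta)$ is nonincreasing. If $Y$ is Gaussian with covariance $2s\,\mathrm{Id}$ and arbitrary mean, then $\E\,\Gamma(Y)\le F(s)$.

Let $X_0,\dots,X_r$ have independent centered Gaussian increments, with covariances $2s_1\mathrm{Id}$, \dots, $2s_r\mathrm{Id}$. We claim that for every tree $T$ on $\{0,\dots,r\}$,
\begin{equation}\label{e:leaf}
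\E\prod_{\{i,i'\}\in T}\Gamma(X_i-X_{i'})\le\prod_{i=1}^rF(s_i/2).
\end{equation}
We argue by induction on $r$. Pick a leaf $i$ of $T$, and condition on the differences between the other points. Only one factor involves $X_i$, and the other factors are nonnegative. If $i=0$ or $i=r$, the conditional expectation of this factor is at most $F(s_1)$ or $F(s_r)$ respectively. Otherwise the conditional law is that of a Gaussian bridge, which gives the bound
\[
F\Big(\frac{s_is_{i+1}}{s_i+s_{i+1}}\Big)\le F\big(\tfrac12\min(s_i,s_{i+1})\big).
\]
In the latter case, deleting $X_i$ merges two increments into one, with parameter $s_i+s_{i+1}\ge\max(s_i,s_{i+1})$. In all cases, the induction hypothesis yields \eqref{e:leaf}.

Now index the increments by the elements of $B$, in increasing order, and let $T$ be the tree of Definition \ref{def:basis}. The left-hand side of \eqref{e:leaf} becomes $\int\prod_{l\in B}e^{-s_l|\zeta_{[l]}|^2}\prod_e\varrho(d\zeta_e)$. We conclude by integrating against $\prod_ls_l^{\al-1}e^{-b^2s_l}ds_l$.
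\end{proof}

\subsection{Application to the wave kernel}
We assume (P) and \cond{3} in this subsection. Write $\xi=(\xi',\xi'')$, where $\xi'\in\R^3$ consists of the first three coordinates. If $d\le 3$, we complete $\xi$ by zeros and there is no $\xi''$. For $b\ge1$, set
\[
\ka_s(b)=\int\frac{\mu(d\xi)}{(b+|\xi'|)^{s-a_0}}\quad(s=3,4),\qquad\bar\ka(b)=\frac1b\int_0^b\ka_3(y\vee1)\,dy .
\]
When $d\ge4$, the measure $\mu$ is rotation invariant and $|\xi'|^{a_0-3}$ is integrable on the unit sphere. Therefore, in all dimensions,
\begin{equation}\label{e:kappa1}
\ka_3(b)\le\bar\ka(b)\le\ka_3(1)\le C\int\jb\xi^{a_0-3}\mu(d\xi)<\infty .
\end{equation}
The functions $\ka_3,\ka_4,\bar\ka$ are nonincreasing and tend to $0$ at infinity. Since $\ka_3'=-(3-a_0)\ka_4$, we also have
\begin{equation}\label{e:kappa}
b\,\ka_4(b)\le\ka_3(b),\qquad\int_b^\infty\ka_4(y)\,dy\le\tfrac12\ka_3(b),\qquad\sum_{j\ge0}2^jb\,\ka_4(2^jb)\le2\ka_3(b).
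\end{equation}

The coordinates $\xi''$ will act as a mass $E$ in a three-dimensional Klein--Gordon operator. The following bounds, proved in the Appendix, are uniform in this mass.

\begin{lemma}\label{lem:kernel}
Let $E\ge0$ and $b'\ge b>0$. As functions of $\xi'\in\R^3$ for fixed $\tau$,
\begin{equation}\label{e:ker-ell}
\big|(b'+\imath\tau)^2+E^2+|\xi'|^2\big|^{-2}\prec\big(b^2+|\xi'|^2\big)^{-2},
\end{equation}
and as functions of $(\tau,\xi')\in\R^4$,
\begin{equation}\label{e:ker-hyp}
\big|(b'+\imath\tau)^2+E^2+|\xi'|^2\big|^{-2}\prec\frac C{b'}\Big(\frac{b^2}4+\tau^2+|\xi'|^2\Big)^{-3/2}.
\end{equation}
\end{lemma}

To invert the Laplace transform later on, we need slightly more than $|g|$. We thus set
\[
\omega(P)=|g(P)|\,\big(L(P)/\re z\big)^{1/4}\ge|g(P)| .
\]

\begin{proposition}\label{prop:tree}
Let $B$ be a basis of a pairing $\pi$ with $r$ pairs, let $b\ge1$ and $P=(z,k)$. If $\re z=b$, then
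\begin{equation}\label{e:T1}
\int\prod_{l\in B}\omega(P+\zeta_{[l]})^2\prod_{e\in\pi}\nu(d\zeta_e)\le\Big(\frac{C\ka_3(b)}b\Big)^r .
\end{equation}
If $\re z\ge b$, then
\begin{align}
\int\prod_{l\in B}|g(P+\eta_{[l]})|^2\prod_{e\in\pi}\jb{\si_e}\,\varpi(d\eta_e)&\le\big(C\ka_4(b)\big)^r,\label{e:T2}\\
\int\big(N|g|^2\big)(P+\eta)\,\varpi(d\eta)&\le C\big(|z|\,\ka_4(b)+\ka_3(b)\big).\label{e:T3}
\end{align}
\end{proposition}

\begin{proof}
Let $\mu'$ and $\nu'$ be the images of $\mu$ and $\nu$ under $\xi\mapsto\xi'$, and write $\zeta'=(\tau,\xi')$. These measures are doubly positive on $\R^3$ and $\R^4$. An integration in $\tau$ gives
\begin{equation}\label{e:nu'}
\int\big(b^2/4+|\zeta'|^2\big)^{-s/2}\nu'(d\zeta')\le C\ka_s(b),\qquad s=3,4 .
\end{equation}
If $d\ge4$, then $\mu$ is a mixture of products of a Gaussian law for $\xi'$ and a Gaussian law for $\xi''$. We can thus freeze the mixing parameters and the $\xi_e''$, and apply Lemma \ref{lem:dom} in the other variables, with masses $E=|k''+\xi''_{[l]}|$. The majorants in Lemma \ref{lem:kernel} do not depend on $E$, so integrating the frozen variables afterwards produces $\mu'$. Lemma \ref{lem:dom} is understood in this way below.

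\smallskip\noindent\textit{Step 1: Proof of \eqref{e:T1}.}
Let $Q$ be a point whose first coordinate has real part $b$. Using \eqref{e:shift} with the shift $2^jb$ such that $2^jb\le L(Q)<2^{j+1}b$, we get
\[
\omega(Q)^2\le C\sum_{j\ge0}2^{j/2}|g(Q+2^jb)|^2 .
\]
Take $Q=P+\zeta$ and apply \eqref{e:ker-hyp} with $b'=(1+2^j)b$. As $\sum_j2^{-j/2}<\infty$, the right-hand side is $\prec Cb^{-1}(b^2/4+|\zeta'|^2)^{-3/2}$. Lemmas \ref{lem:dom} and \ref{lem:tree}, together with \eqref{e:nu'}, now give \eqref{e:T1}.

\smallskip\noindent\textit{Step 2: Proof of \eqref{e:T2}.}
Fix the $\la_e$ and $\si_e$. By \eqref{e:ker-ell} and Lemma \ref{lem:dom}, the integral over the $\xi_e$ is at most
\[
\int\prod_{l\in B}\big((b+\la_{[l]})^2+|\xi'_{[l]}|^2\big)^{-2}\prod_e\mu'(d\xi_e')\le\int\prod_{l\in B}\big(b^2+\la_{[l]}^2+|\xi'_{[l]}|^2\big)^{-2}\prod_e\mu'(d\xi_e').
\]
The integrals over the $\si_e$ contribute $C^r$, and $\1_{\{\la>0\}}\la^{a_0-1}d\la\,\mu'(d\xi')\le C\nu'(d\la,d\xi')$. We conclude again by Lemma \ref{lem:tree} and \eqref{e:nu'}.

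\smallskip\noindent\textit{Step 3: Proof of \eqref{e:T3}.}
Consider a point $(w,y)\in\mathbb C\times\R^d$ with $\re w>0$. If $|y|\le2|w|$, then $N\le3|w|$. Otherwise $N\ge L\ge|y|/2$. In both cases,
\[
N|g|^2\le3|w|\,|g|^2+C\big((\re w)^2+|y'|^2\big)^{-3/2}.
\]
We use this at $P+\eta$, where $|w|\le|z|+\la\jb\si$ and $\re w\ge b+\la$. Lemma \ref{lem:dom} applies to the first term by \eqref{e:ker-ell}, and to the second one because Bessel kernels are positive. The integral over $\xi$ is therefore at most
\[
C\int\Big[|z|\big(b^2+\la^2+|\xi'|^2\big)^{-2}+\jb\si\big(b^2+\la^2+|\xi'|^2\big)^{-3/2}\Big]\mu'(d\xi'),
\]
and \eqref{e:T3} follows from \eqref{e:nu'}.
\end{proof}

\section{Renormalized wave equation}\label{sec:renorm}

We first bound the pairings, then the general diagrams, and finally sum the series \eqref{e:series}. Hypothesis (P) is in force, and so is \cond{3} except in Section \ref{sec:sharp}. For $\beta\ge1$ we set
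\[
q=\frac{C_0}\beta\Big(\bar\ka(\beta)+\frac{|v|}\beta\Big),
\]
where $C_0\ge1$ is a large constant depending only on $d,a_0,A$.

\subsection{Bounds for pairings}

\begin{proposition}\label{prop:pairings}
Let $\re z\ge\beta\ge1$ and let $\pi$ be a pairing with $n\ge1$ pairs. If $\pi$ is irreducible, then
\begin{equation}\label{e:bd-M}
|M_\pi(P)|\le\beta\,N(P)\,q^n .
\end{equation}
In all cases $D_\pi(P)$ converges as $\bfm\to1$, and
\begin{equation}\label{e:bd-D}
|D_\pi(P)|\le\frac{\beta}{L(P)}\,|g(P)|\,q^n\le|g(P)|\,q^n .
\end{equation}
\end{proposition}

\begin{proof}
Since $N|g|=1/L\le1/\beta$, relation \eqref{e:chain} shows that \eqref{e:bd-D} follows from \eqref{e:bd-M} for the irreducible components of $\pi$. We prove \eqref{e:bd-M} by induction on $n$, and write $N=N(P)$. The constants $C$ below do not depend on $C_0$.

\smallskip\noindent\textit{Step 1: A single pair.}
We have $|\nabla_{z,k}\,g|\le2N|g|^2$ at every point. Join $P$ to $P_*$ by the three segments
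\[
(z,k)\longrightarrow(z+N,k)\longrightarrow(N,0)\longrightarrow(1,0).
\]
On the first two segments, the first coordinate has modulus at most $2N$. On the second one, which has length at most $N$, its real part is at least $N$. Applying \eqref{e:T3} along the path, and then \eqref{e:kappa}, we obtain
\begin{align*}
\int|g(P+\eta)-g(P_*+\eta)|\,\varpi(d\eta)
&\le C\int_0^N\big(N\ka_4(\beta+y)+\ka_3(\beta)\big)dy+CN\ka_3(N)+C\int_1^N\ka_3(y)\,dy\\
&\le CN\big(\ka_3(\beta)+\bar\ka(N)\big)\le CN\bar\ka(\beta).
\end{align*}
As $|v|\le N|v|/\beta$, formula \eqref{e:tadpole} gives \eqref{e:bd-M} for $n=1$.

\smallskip\noindent\textit{Step 2: A skeleton with one pair.}
Suppose that $n\ge2$ and $r=1$ in \eqref{e:M}. The pairing $\pi_1$ is nonempty, so the first inequality in \eqref{e:bd-D} applies to it. Since $|g|/L=N|g|^2$ at every point, \eqref{e:T3} and \eqref{e:kappa} yield
\[
|M_\pi(P)|\le C\beta q^{n-1}\big(|z|\ka_4(\beta)+\ka_3(\beta)\big)\le\beta Nq^{n-1}\,\frac{C\ka_3(\beta)}\beta .
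\]

\smallskip\noindent\textit{Step 3: A skeleton with $r\ge2$ pairs.}
Set $P_l=P+\eta_{[l]}$. By \eqref{e:M} and the induction hypothesis,
\[
|M_\pi(P)|\le C^rq^{n-r}J,\qquad J=\int\prod_{l=1}^{2r-1}|g(P_l)|\prod_{e\in\pi^\circ}\varpi(d\eta_e).
\]
We split the domain of $J$ according to the first gap $l_0$ which minimizes $L(P_l)$, and according to the number $b\in\{2^j\beta:j\ge0\}$ such that $b\le L(P_{l_0})<2b$. Call $J_{l_0,b}$ the corresponding part of $J$.

On this domain $\la_{[l_0]}\le2b$, so the first coordinate of $P_{l_0}$ has modulus at most $|z|+2b\max_e\jb{\si_e}$. By \eqref{e:NL}, we get $N(P_{l_0})\le6(|z|+b)\prod_e\jb{\si_e}$, whence
\[
1=(NL|g|)(P_{l_0})\le12\,b\,(|z|+b)\,|g(P_{l_0})|\prod_e\jb{\si_e}.
\]
Inserting this inequality doubles the propagator of the gap $l_0$. Moreover, \eqref{e:shift} gives $|g(P_l)|\le4|g(P_l+b)|$ for every $l$. Since $\pi^\circ$ has no proper saturated interval, Lemma \ref{lem:split} provides two bases such that
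\[
J_{l_0,b}\le C^rb\,(|z|+b)\int\prod_{l\in B_1}|g(P_l+b)|\prod_{l\in B_2}|g(P_l+b)|\prod_e\jb{\si_e}\,\varpi(d\eta_e).
\]
By the Cauchy--Schwarz inequality and \eqref{e:T2}, the last integral is at most $(C\ka_4(b))^r$. Now $(|z|+b)/b\le2N/\beta$, and $b^{2-r}\le\beta^{2-r}$ because $r\ge2$. Thus
\[
J_{l_0,b}\le C^rN\beta^{1-r}\big(b\,\ka_4(b)\big)^r .
\]
We sum over $l_0$, and over $b$ by means of \eqref{e:kappa}. This gives $J\le\beta N(C\ka_3(\beta)/\beta)^r$.

\smallskip\noindent\textit{Step 4: Conclusion.}
The three steps prove \eqref{e:bd-M} if $C_0$ is large enough. In each of them, the integrand of \eqref{e:tadpole} or \eqref{e:M} was bounded by an integrable function which does not depend on $\bfm$. The convergence of $M_\pi$ and $D_\pi$ thus follows by the same induction, from Lemma \ref{lem:laplace} and dominated convergence.
\end{proof}

\subsection{Bounds for the terms of the expansion}

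\begin{proposition}\label{prop:un}
For the data \eqref{e:plane}, all $n\ge1$ and all $p\ge2$, we have
\begin{equation}\label{e:bd-un}
\|u^{(n)}(t,x)\|_p\le e^{nt}\Big(Cp\,\Big(\bar\ka(n)+\frac{|v|}n\Big)\Big)^{n/2}.
\end{equation}
Moreover, $u^{(n)}(t,x)$ converges in $L^p(\Omega)$ as $\bfm\to1$, uniformly on $[0,T]\times\R^d$ for every $T$.
\end{proposition}

\begin{proof}
Let $\pi$ be a diagram on $n$ points with $j$ singletons, and let $P=(\beta+\imath y,k)$ with $y\in\R$. The main point is to find a function $\Psi_\pi$, independent of $\bfm$, such that
\begin{equation}\label{e:Psi}
|\Phi_\pi(\beta+\imath y)|\le\Psi_\pi(y),\qquad\Big\|\int_\R\Psi_\pi(y)\,dy\Big\|_{L^2(\nu^{\otimes j})}\le(Cq)^{n/2}.
\end{equation}
Observe that $|(\al_0z+\al_1)g(P)|\le2/L(P)$ by \eqref{e:NL}. If $j=0$, we take $\Psi_\pi=2\beta L(P)^{-2}q^{n/2}$, and \eqref{e:Psi} follows from \eqref{e:bd-D} and \eqref{e:intL}. We now assume $j\ge1$ and use \eqref{e:Phi-skel}.

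\smallskip\noindent\textit{Step 1: Doubling the skeleton.}
Define a function of the variables of the singletons by
\[
F(P)=\int\prod_{l=1}^r\omega(P+\zeta_{[l]})\prod_{\text{pairs }e\in\pi^\circ}\nu(d\zeta_e).
\]
Consider the pairing of $\{1,\dots,2r\}$ made of the pairs of $\pi^\circ$, of their images under $i\mapsto2r+1-i$, and of the pairs $\{i,2r+1-i\}$ for all singletons $\{i\}$ of $\pi^\circ$. Then $\int F(P)^2d\nu^{\otimes j}$ is the integral attached to this pairing, with a factor $\omega^2$ on the middle gap and a factor $\omega$ on each other inner gap. Since $\pi^\circ$ has no saturated interval, Lemma \ref{lem:split} applies with $l_0=r$. The Cauchy--Schwarz inequality and \eqref{e:T1} yield
\begin{equation}\label{e:F}
\int F(P)^2\,d\nu^{\otimes j}\le(Cq)^r\qquad\text{for every }y\in\R .
\end{equation}

\smallskip\noindent\textit{Step 2: Proof of \eqref{e:Psi}.}
Set $L_0=L(P)$ and $L_r=L(P+\zeta_{[r]})$. Note that $\zeta_{[r]}$ only involves the singletons. The pairings $\pi_l$ contain $(n-r)/2$ pairs altogether. By \eqref{e:bd-D}, we may therefore take
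\[
\Psi_\pi(y)=C^nq^{(n-r)/2}\,L_0^{-1}\,(\beta/L_r)^{1/4}\,F(P).
\]
The Cauchy--Schwarz inequality gives
\[
\Big(\int\Psi_\pi\,dy\Big)^2\le C^nq^{n-r}\beta^{1/2}\int L_0^{-3/4}L_r^{-1/2}\,dy\ \int L_0^{-5/4}F(P)^2\,dy .
\]
The first integral on the right is at most $C\beta^{-1/4}$, by H\"older's inequality and \eqref{e:intL} with $s=\frac54$. After integration against $\nu^{\otimes j}$, the second one is at most $C\beta^{-1/4}(Cq)^r$, by \eqref{e:F} and \eqref{e:intL}. This proves \eqref{e:Psi}.

\smallskip\noindent\textit{Step 3: Conclusion.}
Laplace inversion and \eqref{e:Psi} show that $\|\phi_\pi(t)\|_{L^2(\nu^{\otimes j})}\le e^{\beta t}(Cq)^{n/2}$. By Proposition \ref{prop:pairings} and dominated convergence, $\phi_\pi(t)$ also converges in $L^2(\nu^{\otimes j})$ as $\bfm\to1$, uniformly in $t\le T$. In view of \eqref{e:wick} and \eqref{e:hyper}, this gives the convergence of $u^{(n)}$.

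If $n=j+2i$, there are $n!/(j!\,2^i\,i!)$ diagrams with $j$ singletons. Since $(2^ii!)^2\ge(2i)!$, we have
\[
\sum_\pi\sqrt{j(\pi)!}\le\sqrt{n!}\,\sum_{j=0}^n\binom nj^{1/2}\le2^nn^{n/2}.
\]
Hence $\|u^{(n)}(t,x)\|_p\le e^{\beta t}(Cpnq)^{n/2}$, and the choice $\beta=n$ yields \eqref{e:bd-un}.
\end{proof}

\subsection{Convergence of the solutions}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{thm:main}\,\textnormal{(i)}]
We take $v=0$. Since $\bar\ka(n)\to0$, the right-hand side of \eqref{e:bd-un} is summable in $n$ for all $t$ and $p$.

\smallskip\noindent\textit{Step 1: Smooth data.}
Fix a compact set $K$. By finite speed of propagation, we may assume that $u_0,u_1\in C_c^\infty$. The data are then superpositions of plane waves with integrable coefficients. By Minkowski's inequality and dominated convergence, Proposition \ref{prop:un} holds for these data, up to a constant factor in \eqref{e:bd-un}. Let $\bar u^{(n)}$ be the limit of $u^{(n)}$ as $\bfm\to1$, and set $u^\theta=\sum_n\theta^n\bar u^{(n)}$. This field is continuous in $L^p(\Omega)$ and does not depend on the regularization. Relation \eqref{e:conv} follows from \eqref{e:series}, because
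\[
\sup_{\theta\in[0,1]}|u_\ep^\theta-u^\theta|\le\sum_{n\ge1}|u^{(n)}-\bar u^{(n)}| .
\]

\smallskip\noindent\textit{Step 2: The limit equation.}
Set $Y_{\delta,\ep}=\cg\big(u^1_\delta\,(\dot W_\ep-c(m_\delta,m_\ep))\big)$. This is the sum over $n\ge1$ of the terms $u^{(n)}$ built from $m_1=\dots=m_{n-1}=m_\delta$ and $m_n=m_\ep$. Hence $Y_{\delta,\ep}\to u-u^{(0)}$ in $L^p(\Omega)$, locally uniformly, as $(\delta,\ep)\to0$. On the other hand,
\[
\int_{\R_+\times\R^d}Y_{\delta,\ep}\,(\partial_t^2-\Delta)\varphi=\int_{\R_+\times\R^d}\varphi\,u^1_\delta\,\big(\dot W_\ep-c(m_\delta,m_\ep)\big).
\]
For fixed $\ep$ we have $c(m_\delta,m_\ep)\to\tilde c_\ep$ as $\delta\to0$. Letting $\delta\to0$ and then $\ep\to0$, we get \eqref{e:limit-eq}.

\smallskip\noindent\textit{Step 3: Sobolev data.}
Let $U_\ep^k$ be the solution with $\theta=1$ and data $(e^{\imath k\cdot x},0)$. Its chaos kernels depend on $x$ only through the factor $e^{\imath(k+\xi_1+\dots+\xi_j)\cdot x}$. For data $(u_0,0)$ with $u_0\in C_c^\infty$, Plancherel's theorem applied to each kernel gives
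\[
\E\|u^1_\ep(t)-u^1_\delta(t)\|_{L^2(\R^d)}^2=\frac1{(2\pi)^d}\int|\hat u_0(k)|^2\,\E|U_\ep^k(t,0)-U_\delta^k(t,0)|^2\,dk,
\]
and there are similar identities for $u^1_\ep(t)$ and its time increments. They extend to $u_0\in L^2$ by density, since for fixed $\ep$ the solution in $L^2_{\rm loc}$ depends continuously on the data. By Proposition \ref{prop:un}, the supremum over $t\le T$ of the last expectation is bounded uniformly in $k,\ep,\delta$, and tends to $0$ as $\ep,\delta\to0$. This remains true if $m_\ep$ and $m_\delta$ come from two different regularizations. We conclude by dominated convergence. Data $(0,u_1)$ are handled in the same way, starting from $(0,\jb ke^{\imath k\cdot x})$.
\end{proof}

\subsection{Sharpness of the condition}\label{sec:sharp}
Here we exploit the fact that the constant in \eqref{e:bd-un} does not depend on $\mu$.

\begin{proof}[Proof of Theorem \ref{thm:main}\,\textnormal{(ii)}]
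In this proof the constants $c,C>0$ may depend on $t$, and all fields are evaluated at $(t,0)$. Set
\[
K_\ep=\int e^{-\ep|\xi|^2}\jb\xi^{a_0-3}\mu(d\xi),\qquad s=\theta^2K_\ep,\qquad v=C_\ep(\theta)-\theta^2c_\ep .
\]
Since \cond{3} fails, $K_\ep\to\infty$. Fix a small $\delta>0$. By continuity, for small $\ep$ there is a coupling $\theta_\ep\in(0,\delta K_\ep^{-1/2}]$ for which $s+|v|=\delta^2$. We take $\theta=\theta_\ep$ from now on.

\smallskip\noindent\textit{Step 1: Upper bounds.}
The field $\theta\dot W_\ep$ has the law of a noise with spatial spectral measure $\theta^2e^{-\ep|\xi|^2}\mu(d\xi)$, smoothed by the multiplier $e^{-\ep\tau^2-\ep|\xi|^2/2}$. This measure satisfies (P) and \cond{3}, with $\bar\ka\le Cs$ by \eqref{e:kappa1}. The multiplier lies in $\cm_A$ for an absolute $A$, and its counterterm is $\theta^2c_\ep$. We expand with respect to this new noise, with the shift $v$. Proposition \ref{prop:un} gives
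\[
u_\ep^\theta=1+\sum_{n\ge1}u^{(n)},\qquad\|u^{(n)}\|_4\le(C\delta)^n .
\]
Furthermore, $u^{(2)}+vt^2/2$ is the second term of the expansion without shift, so that $\|u^{(2)}+vt^2/2\|_2\le Cs$.

\smallskip\noindent\textit{Step 2: Lower bound for the first term.}
The variable $u^{(1)}$ is centered, and
\[
\|u^{(1)}\|_2^2=\theta^2\int\Big|\int_0^te^{-\imath\tau y}\hat G_y(\xi)\,dy\Big|^2e^{-2\ep|\zeta|^2}\nu(d\zeta).
\]
Suppose that $|\xi|\ge1+8/t$ and $|\tau-|\xi||\le1/t$. Writing the sine in terms of exponentials, we see that the inner integral has modulus at least $t/(8|\xi|)$. Also $|\zeta|^2\le5|\xi|^2$. Hence
\[
\|u^{(1)}\|_2^2\ge c\,\theta^2\big(K_{10\ep}-\mu(\{|\xi|\le1+8/t\})\big).
\]
A comparison of heat kernels shows that $e^{-\ep|\xi|^2}\jb\xi^{a_0-3}\prec10^{d/2}e^{-10\ep|\xi|^2}\jb\xi^{a_0-3}$. As $\mu$ is doubly positive, Lemma \ref{lem:dom} gives $K_\ep\le10^{d/2}K_{10\ep}$. Thus $\|u^{(1)}\|_2^2\ge cs$ for small $\ep$.

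\smallskip\noindent\textit{Step 3: Conclusion.}
We have $\sqrt s\ge s/\delta$. If $\delta$ is small enough, it follows that
\[
\|u_\ep^\theta-1\|_2\ge\big\|u^{(1)}-\tfrac12vt^2\big\|_2-Cs-C\delta^3\ge c\,(\sqrt s+|v|)-Cs-C\delta^3\ge\tfrac c2\,\delta^2,
\]
while $\|u_\ep^\theta-1\|_4\le C\delta$. Therefore $u_\ep^{\theta_\ep}$ does not tend to $1$ in probability along any sequence $\ep\to0$. But $\theta_\ep\to0$, and the solution equals $1$ at zero coupling. The functions $\theta\mapsto u_\ep^\theta$ are thus not tight in $C([0,1])$ along any such sequence.
\end{proof}

\section{Covariances of arbitrary sign}\label{sec:signed}

In this section we drop Hypothesis (P) and assume \cond{2}. The tree estimates are no longer available, and we replace them by a bound which is pointwise in the spatial frequencies.

To avoid the singularity at frequency zero, we add $u$ to both sides of the equation. Let $\tilde\cg$ be the Duhamel operator of $\partial_t^2-\Delta+1$, with symbol $\sin(t\jb k)/\jb k$. Let $\tilde u^{(0)}$ be the corresponding free solution, and define
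\[
\tilde u^{(n)}=\tilde\cg\big(\tilde u^{(n-1)}(1+\theta\dot W^{m_n})\big),\qquad\tilde\ka(\beta)=\int\frac{\mu(d\xi)}{\jb\xi\,(\beta+|\xi|)^{1-a_0}} .
\]
Under \cond{2} we have $\tilde\ka(\beta)\to0$ as $\beta\to\infty$.

\begin{proposition}\label{prop:signed}
For the data \eqref{e:plane}, $n\ge1$ and complex $\theta$ with $|\theta|\le2$,
\[
\|\tilde u^{(n)}(t,x)\|_2^2\le\jb k\,e^{nt}\big(C(\tilde\ka(n)+n^{-2})\big)^n .
\]
Moreover, $\tilde u^{(n)}(t,x)$ converges in $L^2(\Omega)$ as $\bfm\to1$, uniformly in $t\le T$, $x$ and $\theta$.
\end{proposition}

\begin{proof}
We estimate the scalar product in $L^2(\Omega)$ of two terms $\tilde u^{(n)}(t,x)$, built from two families of multipliers.

\smallskip\noindent\textit{Step 1: Ordering the times.}
Write all sines and cosines in terms of exponentials, and order the $2n$ integration times of the two terms as $0=t_0<t_1<\dots<t_{2n}<t_{2n+1}=t$. This creates at most $C^n$ cases. Wick's formula then gives a sum over the diagrams on $\{1,\dots,2n\}$, where a singleton now stands for the constant potential $1$ and carries no variable. At time $t_i$, the spatial frequency of one of the two terms jumps from $k_i^-$ to $k_i^+$. We have $k_i^+-k_i^-=\pm\xi_e$ if $i$ belongs to a pair $e$, and $k_i^+=k_i^-$ otherwise. Up to a factor bounded by $C^n$, each contribution is the integral against $\prod_e\mu(d\xi_e)$ of
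\[
\Theta(t)\prod_{i=1}^{2n}\jb{k_i^+}^{-1},\qquad\Theta(t)=\int\prod_{l=0}^{2n}e^{\imath E_l(t_{l+1}-t_l)}\prod_{e=\{i<i'\}}R_e(t_{i'}-t_i,\xi_e)\,dt_1\cdots dt_{2n}.
\]
Here $E_l$ is a signed sum of the brackets $\jb{\cdot}$ of the two frequencies present on $(t_l,t_{l+1})$. In particular
\[
|E_i-E_{i-1}|\ge\delta_i,\qquad\text{where }\delta_i=\big|\jb{k_i^+}-\jb{k_i^-}\big| .
\]
Since both terms start from the frequency $k$, we also have
\begin{equation}\label{e:amp}
\prod_i\jb{k_i^+}^{-1}\le\jb k\prod_i\big(\jb{k_i^-}\jb{k_i^+}\big)^{-1/2}.
\end{equation}

\smallskip\noindent\textit{Step 2: The time integral.}
Let $z=\beta+\imath y$ with $\beta\ge1$. Set $w_e=\la_e(1+\imath\si_e)$ and $\ell_l=|z+w_{[l]}-\imath E_l|$. By Lemma \ref{lem:laplace} and Laplace inversion,
\[
|\Theta(t)|\le C^ne^{\beta t}\int dy\int\prod_{l=0}^{2n}\ell_l^{-1}\prod_e\la_e^{a_0-1}\jb{\si_e}^{-3}\,d\la_e\,d\si_e .
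\]
We write $\prod_l\ell_l^{-1}=(\ell_0\ell_{2n})^{-1/2}\prod_i(\ell_{i-1}\ell_i)^{-1/2}$. Let $i$ belong to a pair $e$. Among $\ell_{i-1}$ and $\ell_i$, call $\ell^{\rm in}$ the one whose gap is covered by $e$, and $\ell^{\rm out}$ the other one. Then $\ell^{\rm in}\ge\beta+\la_e$, $\ell^{\rm out}\ge\beta$ and $\delta_i\le\ell^{\rm in}+\ell^{\rm out}+|w_e|$. It follows that
\[
\beta+\la_e+\delta_i\le4\jb{\si_e}\max(\ell^{\rm in},\ell^{\rm out}).
\]
According to which of the two numbers is larger, we get
\[
\frac1{\ell^{\rm in}(\ell^{\rm out})^{1-a_0}}\le4\jb{\si_e}\,\psi_i(\la_e),\qquad\psi_i(\la)=\frac{\beta^{a_0-1}}{\beta+\la+\delta_i}+\frac{(\beta+\delta_i)^{a_0-1}}{\beta+\la}.
\]
Consequently,
\[
(\ell_{i-1}\ell_i)^{-1/2}\le(\beta/\ell^{\rm out})^{a_0/2}\big(4\beta^{-a_0}\jb{\si_e}\psi_i(\la_e)\big)^{1/2}.
\]
If $i$ is a singleton, then $(\ell_{i-1}\ell_i)^{-1/2}\le(\beta/\ell^{\rm out})^{a_0/2}\beta^{-1}$, where $\ell^{\rm out}$ may be either of the two numbers.

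We keep the factor $(\beta/\ell^{\rm out})^{a_0/2}\le1$ only for $i=1$ and $i=2n$, with $\ell^{\rm out}=\ell_0$ and $\ell^{\rm out}=\ell_{2n}$ respectively. These two numbers do not depend on the $w_e$, and
\[
\int_\R\beta^{a_0}(\ell_0\ell_{2n})^{-(1+a_0)/2}\,dy\le C,\qquad\int_0^\infty\beta^{-a_0}\psi_i(\la)\la^{a_0-1}\,d\la=\frac C\beta\,(\beta+\delta_i)^{a_0-1}.
\]
For a diagram with $j$ pairs, the Cauchy--Schwarz inequality in each $\la_e$ now gives
\begin{equation}\label{e:Theta}
|\Theta(t)|\le C^ne^{\beta t}\,\beta^{-2(n-j)}\,\beta^{-j}\prod_{i\text{ paired}}(\beta+\delta_i)^{(a_0-1)/2}.
\end{equation}

\smallskip\noindent\textit{Step 3: Conclusion.}
Let $i\in e$, and let $X\ge Y\ge1$ be the two numbers $\jb{k_i^\pm}$. Then $X\ge\jb{\xi_e}/2$ and $Y(\beta+X-Y)\ge\beta+X-1\ge(\beta+X)/2$. Hence
\[
XY(\beta+\delta_i)^{1-a_0}\ge X\big(Y(\beta+X-Y)\big)^{1-a_0}\ge\tfrac18\jb{\xi_e}(\beta+|\xi_e|)^{1-a_0}.
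\]
Together with \eqref{e:amp} and \eqref{e:Theta}, this bounds the contribution of the diagram by
\[
C^n\jb k\,e^{\beta t}\,\beta^{-2(n-j)}\big(\tilde\ka(\beta)/\beta\big)^j .
\]
There are at most $4^n(2n)^j$ diagrams with $j$ pairs, so the choice $\beta=n$ proves the stated bound. None of the majorants depends on the multipliers. By Lemma \ref{lem:laplace} and dominated convergence, the scalar product converges when both families tend to $1$, uniformly in $t\le T$, $x$ and $\theta$. This is the Cauchy criterion in $L^2(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signed}]
If $m_i=m_\ep$ for all $i$, then $\sum_n\tilde u^{(n)}$ solves \eqref{e:wave-ep} with $C_\ep=0$. By \eqref{e:hyper}, Proposition \ref{prop:signed} yields convergence and summable bounds in every $L^p(\Omega)$. Since $\tilde u^{(n)}$ is a polynomial in $\theta$, Cauchy's formula on the circle $|\theta|=2$ allows us to put the supremum over $\theta\in[0,1]$ inside the norm.

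We can now repeat the three steps of Section \ref{sec:conv}. Step 1 is unchanged. In Step 2 we use $Y_{\delta,\ep}=\tilde\cg(u^1_\delta(1+\dot W_\ep))$, which gives
\[
\int(u-\tilde u^{(0)})(\partial_t^2-\Delta+1)\varphi=\lim_{\ep\to0}\int\varphi\,u\,(1+\dot W_\ep),
\]
the integrals being over $\R_+\times\R^d$. As $\tilde u^{(0)}$ and $u^{(0)}$ have the same data, $\int\tilde u^{(0)}(\partial_t^2-\Delta+1)\varphi=\int u^{(0)}(\partial_t^2-\Delta)\varphi$. We thus obtain \eqref{e:limit-eq} without counterterm. In Step 3, the factor $\jb k$ of Proposition \ref{prop:signed} leads to the space $H^{1/2}\times H^{-1/2}$.
\end{proof}

\appendix
\section{}

We give here the two computations left aside in Sections \ref{sec:prelim} and \ref{sec:trees}.

\subsection{Proof of Lemma \ref{lem:laplace}}
Fix $\xi$ and set $F(\tau)=c_{a_0}(m\overline{m'})(\tau,\xi)|\tau|^{a_0-1}$. By \eqref{e:R}, $(t\partial_t)^jR$ is the Fourier transform of $F_j=(-\partial_\tau\tau)^jF$. For $j\le3$, Definition \ref{def:reg} gives $|F_j|+|\tau F_j'|\le C|\tau|^{a_0-1}$. We split the Fourier integral at $|\tau|=1/t$ and integrate by parts once on the outer region. This yields
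\begin{equation}\label{e:symbol}
|(t\partial_t)^jR(t,\xi)|\le Ct^{-a_0},\qquad t>0,\quad 0\le j\le3 .
\end{equation}
For fixed $m,m'$, the constant can be replaced by a rapidly decreasing function of $\xi$.

Fix once and for all $\chi\in C_c^\infty((0,\infty))$ with $\int\chi(s)e^{-s}\,ds/s=1$, and define
\[
h(\la,\si,\xi)=\frac{\jb\si^3}{2\pi}\int_0^\infty e^{\imath\si s}\,\la^{-a_0}R(s/\la,\xi)\,\chi(s)\,ds .
\]
By \eqref{e:symbol}, the function $s\mapsto\la^{-a_0}R(s/\la,\xi)\chi(s)$ is bounded in $C^3$, uniformly in $\la$, and has a fixed compact support. This gives the bounds on $h$. By Fourier inversion,
\[
R(t,\xi)\chi(\la t)=\la^{a_0}\int_\R e^{-\imath\si\la t}\,h(\la,\si,\xi)\,\jb\si^{-3}\,d\si,
\]
and the representation follows upon integrating against $e^{-\la t}d\la/\la$. Finally, for fixed $(\la,\si)$, the number $h$ is the integral of $F$ against a Schwartz function of $\tau$. It therefore converges when $m,m'\to1$, by dominated convergence.\qed

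\subsection{Proof of Lemma \ref{lem:kernel}}
Set $z=b'+\imath\tau$ and $f=(z^2+E^2+|\xi'|^2)^{-1}$.

\smallskip\noindent\textit{Proof of \eqref{e:ker-ell}.}
Let $w$ be the square root of $z^2+E^2$ with positive real part. The quantity $2(\re w)^2=|z^2+E^2|+\re(z^2+E^2)$ is nondecreasing in $E$, so that $\re w\ge b'\ge b$. Now $f$ is the Fourier transform on $\R^3$ of $e^{-w|x|}/(4\pi|x|)$, whose modulus is at most $Y(x)=e^{-b|x|}/(4\pi|x|)$. Hence $|f|^2$ is the Fourier transform of a function bounded in modulus by $Y*Y$, and $\widehat{Y*Y}=(b^2+|\xi'|^2)^{-2}$.

\smallskip\noindent\textit{Proof of \eqref{e:ker-hyp}.}
Let $G^E$ be the retarded fundamental solution of $\partial_t^2-\Delta+E^2$ on $\R^{1+3}$. Its classical expression can be written as
\[
G^E(s,x)=\frac1{4\pi s}\,\partial_s\Big[J_0\big(E\sqrt{s^2-|x|^2}\big)\1_{\{s>|x|\}}\Big],
\]
where the Bessel function satisfies $|J_0|\le1$. Since $\bar f-f=4\imath b'\tau|f|^2$, we have
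\[
|f|^2=\frac1{4b'}\int_0^\infty\frac{2\sin(\tau s)}\tau\,e^{-b's}\,\hat G^E(s,\xi')\,ds .
\]
As $2\sin(\tau s)/\tau$ is the Fourier transform of $\1_{[-s,s]}$, the function $|f|^2$ is the Fourier transform on $\R^4$ of
\[
H(t,x)=\frac1{4b'}\int_{|t|}^\infty e^{-b's}G^E(s,x)\,ds .
\]
Let $y=(t,x)$ and $s_0=\max(|t|,|x|)\ge|y|/2$. The function $e^{-b's}/s$ is decreasing, so an integration by parts gives
\[
|H(y)|\le\frac{1}{8\pi b'}\,\frac{e^{-b's_0}}{s_0}\le\frac1{4\pi b'}\,\frac{e^{-b|y|/2}}{|y|}.
\]
It remains to recall that $(b^2/4+|\zeta'|^2)^{-3/2}$ is the Fourier transform on $\R^4$ of the Bessel kernel $e^{-b|y|/2}/(4\pi^2|y|)$.\qed

\end{document}
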